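\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\title{Stable windings at the origin via a walk on discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Vakeroudis showed that the windings of a planar isotropic stable process issued from the origin obey a functional central limit theorem at small times. Their proof builds on the large-time theorem of Bertoin and Werner. We obtain both results from Donsker's theorem and the law of large numbers for one random walk with bounded angular steps, found by observing the process at its exits from a sequence of discs. Neither the Lamperti representation, nor ergodic theory, nor duality is needed. We also give short proofs of the companion results on windings into the origin and on upcrossings in one dimension.

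\medskip\noindent
{\it MSC:} Primary 60G52, 60F17; secondary 60G18, 60G50.

\noindent
{\it Keywords:} Stable processes, winding numbers, self-similarity, walk on spheres, upcrossings.
\end{abstract}

\section{Introduction}

A planar path that avoids the origin has a modulus and an angle, and the angle, when followed along the path without reduction modulo $2\pi$, records how the path winds. For planar Brownian motion, Spitzer \cite{Spi} proved that this angle at time $t$, divided by $\frac12\log t$, converges in law to a standard Cauchy variable. Stable processes wind more slowly, and their limits are Gaussian.

Let $X=(X_t,t\geq0)$ be an isotropic $\alpha$-stable process in $\CC$, with $\alpha\in(0,2)$. Following Bertoin and Werner \cite{BW}, fill in each jump with a line segment and, for $0<a\leq b$, let $\theta_{(a,b]}$ be the increment of the argument along the resulting curve between times $a$ and $b$. When $X_0\neq0$, put $\theta_t=\theta_{(0,t]}$. Throughout, $B$ is a standard linear Brownian motion and $\Rightarrow$ denotes weak convergence in the Skorokhod topology on $D([0,\infty),\mathbb{R})$ as $r\to\infty$. The following result is from \cite{BW}.

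\begin{theo}[Windings at $\infty$]\label{infty}
There is a constant $c\in(0,\infty)$ such that, when $X_0\neq0$,
\[
(r^{-1/2}\theta_{\exp(rt)},\,t\geq0)\Rightarrow(\sqrt c\,B_t,\,t\geq0).
\]
\end{theo}

The original proof has three ingredients. Under the Lamperti clock $\int_0^t|X_s|^{-\alpha}\dd s$, the angle is shown to be a L\'evy process. The growth of this clock is found from the ergodic theorem for a process of Ornstein--Uhlenbeck type. A martingale argument then gives the limit. Doney and Vakeroudis \cite{DV} simplified the proof by replacing the last ingredient with the continuity of composition in the Skorokhod space, while keeping the first two.

Our main concern is the small-time counterpart, due to Kyprianou and Vakeroudis \cite{KV}.

\begin{theo}[Windings at $0$]\label{main}
When $X_0=0$, with the constant $c$ of Theorem \ref{infty},
\[
(r^{-1/2}\theta_{(\exp(-rt),1]},\,t\geq0)\Rightarrow(\sqrt c\,B_t,\,t\geq0).
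\]
\end{theo}

\noindent
The process on the left is left-continuous in $t$. It is understood through its right-continuous version, from which it differs by at most $\pi r^{-1/2}$.

Two routes to Theorem \ref{main} appear in \cite{KV}. One is a scaling argument, sketched in the introduction there. The other, carried out in detail, combines Nagasawa duality, the Riesz--Bogdan--\.Zak transform and the ergodic theorem. Both take Theorem \ref{infty} as an input.

In this article we prove Theorems \ref{infty} and \ref{main} together, assuming neither. We observe $X$ only when it leaves a disc centred at its last observed position, with radius half the distance from that position to the origin. The logarithms of the observed positions form a complex random walk. Its imaginary part has bounded symmetric steps and stays within $\pi/6$ of the winding angle. Its real part has positive drift and stays within $\log2$ of $\log|X_t|$, which is about $\alpha^{-1}\log t$ by scaling. So the real part tells us how many steps have been taken, and Donsker's theorem for the imaginary part does the rest. This removes the two ingredients that \cite{BW} and \cite{DV} have in common.

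The same walk handles the process $X^\circ$ conditioned to be absorbed continuously at the origin. As in \cite[Section 2]{KV}, this is the Doob $h$-transform of $X$ with $h(x)=|x|^{\alpha-2}$. Write $\tau^\circ$ for its absorption time and $\theta^\circ$ for its winding angle, with $\theta^\circ_s=0$ for $s\leq0$.

\begin{theo}[Windings into the origin]\label{into}
For any initial distribution of $X^\circ$ on $\CC\setminus\{0\}$,
\[
(r^{-1/2}\theta^\circ_{\tau^\circ-\exp(-rt)},\,t\geq0)\Rightarrow(\sqrt c\,B_t,\,t\geq0).
\]
\end{theo}

\noindent
In \cite{KV} this is stated for the initial distribution given by the position of $X$, issued from $0$, just before its last exit from a disc about the origin.

Finally, let $X$ be a real strictly $\alpha$-stable process with jumps of both signs. Put $\rho=\PP_0(X_1>0)$, $\hat\rho=1-\rho$ and $\tau^{\{0\}}=\inf\{t>0:X_t=0\}$. For an interval $I$, let $U_I$ be the number of $s\in I$ with $X_{s-}<0<X_s$, and write $U_t=U_{(0,t]}$. The remaining theorem of \cite{KV} also follows from an embedded random walk.

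\begin{theo}[Upcrossings]\label{up}
Let
\[
\kappa=\frac{\sin(\pi\alpha\rho)\sin(\pi\alpha\hat\rho)}{\alpha\pi|\sin(\pi\alpha)|},
\]
with $\kappa=\infty$ when $\alpha=1$. The following limits hold almost surely.
\begin{enumerate}
\item[(i)] If $\alpha\in(0,1]$ and $X_0\neq0$, then $U_t/\log t\to\kappa$ as $t\to\infty$.
\item[(ii)] If $\alpha\in(0,1]$ and $X_0=0$, then $U_{[t,1]}/\log(1/t)\to\kappa$ as $t\downarrow0$.
\item[(iii)] If $\alpha\in(1,2)$ and $X_0\neq0$, then $U_{\tau^{\{0\}}-t}/\log(1/t)\to\kappa$ as $t\downarrow0$.
\end{enumerate}
\end{theo}

Several of our ideas are borrowed. Sampling at successive exits from balls is Muller's walk on spheres \cite{Mul}. Its stable version, together with the use of scaling to produce identically distributed steps, is developed for numerical purposes by Kyprianou, Osojnik and Shardlow \cite{KOS}. We have not seen it applied to stable windings. Composing an invariance principle with an asymptotically linear clock is the scheme of \cite{DV}, and the passage from large to small times is the scaling argument of \cite{KV}. For Theorem \ref{up} we adapt the method by which McKean \cite{McK} and Profeta and Simon \cite{PS} count the half-windings of Kolmogorov processes. The decomposition of a self-similar process at its sign changes is also found in \cite{CPR}.

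Section \ref{s2} constructs the random walk. Section \ref{s3} proves Theorems \ref{infty} and \ref{main}, and then Theorem \ref{into}. Section \ref{s4}, which can be read independently, proves Theorem \ref{up}.

\section{Stable processes}\label{s2}

Write $\PP_x$ for the law of the planar process issued from $x\in\CC$. We use only its basic properties; see \cite{B}. It is a L\'evy process with L\'evy measure proportional to $|z|^{-2-\alpha}\dd z$. Complex conjugation maps $\PP_x$ to $\PP_{\bar x}$ and, by isotropy and scaling, for every complex $w\neq0$,
\begin{equation}\label{scale}
(wX_{|w|^{-\alpha}t},\,t\geq0)\text{ under }\PP_x\text{ has law }\PP_{wx}.
\end{equation}
Almost surely, none of the segments $[X_{s-},X_s]$, $s>0$, contains the origin, which is why $\theta$ is well defined. The increments of $\theta$ are those of any c\`adl\`ag determination of $\arg X$ with jumps in $(-\pi,\pi)$, so they depend only on $X/|X|$.

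We begin with a single step of the walk.

\begin{lem}\label{step}
Under $\PP_1$, let $T=\inf\{t>0:|X_t-1|>1/2\}$. Then $\EE_1[T]<\infty$, the variable $\theta_T$ is bounded and centred, $\log|X_T|$ is integrable, and
\[
\sigma^2:=\EE_1[\theta_T^2]>0,\qquad m:=\EE_1[\log|X_T|]>0.
\]
\end{lem}

\begin{proof}
Jumps made strictly before $T$ have modulus at most $1$. For $y\geq1$, the only possible jump of modulus greater than $y$ during $(0,T]$ is therefore the one at $T$. Such jumps arrive at rate $Cy^{-\alpha}$, where $C>0$, so the compensation formula gives
\[
\PP_1(T<\infty,\ |X_T-X_{T-}|>y)=C\,\EE_1[T]\,y^{-\alpha}.
\]
Hence $\EE_1[T]<\infty$, while $T>0$ by right-continuity. The displacement $Z=X_T-1$ is within $1/2$ of $X_T-X_{T-}$, so the same identity shows that $0<\EE_1[\log^+|Z|]<\infty$. The law of $Z$ is invariant under rotations, and Jensen's formula states that
\[
\frac1{2\pi}\int_0^{2\pi}\log|1+z\e^{{\rm i}u}|\,\dd u=\log^+|z|,\qquad z\in\CC.
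\]
Since $\log^+|1+Z|$ is integrable, Fubini's theorem applies and yields $m=\EE_1[\log^+|Z|]\in(0,\infty)$.

Before time $T$, the filled-in path lies in the disc $\{|z-1|\leq1/2\}$, on which $|\arg z|\leq\pi/6$. The last jump adds at most $\pi$, so $|\theta_T|\leq7\pi/6$. Conjugation shows that $\theta_T$ is symmetric. Finally $\theta_T\neq0$ almost surely, because $Z$ is non-zero and rotationally invariant, hence not real.
\end{proof}

Now work under $\PP_x$ for any $x\in\CC$, the origin included. Since $X_1\neq0$, we may start at time $1$. Define
\[
T_0=1,\qquad T_{n+1}=\inf\{t>T_n:|X_t-X_{T_n}|>\tfrac12|X_{T_n}|\},
\]
and
\[
L_n=\log|X_{T_n}/X_1|,\qquad W_n=\theta_{(1,T_n]}.
\]
Given the past up to $T_n$, and with $w=X_{T_n}$, the process $(w^{-1}X_{T_n+|w|^\alpha t},\,t\geq0)$ has law $\PP_1$, by the strong Markov property and \eqref{scale}. Dividing a path by $w$ does not change its windings. By induction, {\it $(L_n,W_n)_{n\geq0}$ is a random walk whose steps have the law of $(\log|X_T|,\theta_T)$ under $\PP_1$.}

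In particular $L_n/n\to m>0$ almost surely. Thus $|X_{T_n}|\to\infty$, which forces $T_n\to\infty$ because $X$ is locally bounded. So $N(t)=\max\{n:T_n\leq t\}$ is finite for $t\geq1$ and increases to infinity. Between two observations $X$ stays in the current disc, whence
\begin{equation}\label{close}
\big|\log|X_t/X_1|-L_{N(t)}\big|\leq\log2,\qquad
\big|\theta_{(1,t]}-W_{N(t)}\big|\leq\pi/6,\qquad t\geq1.
\end{equation}

\begin{lem}\label{clock}
As $t\to\infty$, in $\PP_x$-probability,
\[
\frac{\log|X_t|}{\log t}\to\frac1\alpha\qquad\text{and}\qquad\frac{N(t)}{\log t}\to\frac1{\alpha m}.
\]
\end{lem}

\begin{proof}
The law of $t^{-1/\alpha}X_t$ under $\PP_x$ is that of $t^{-1/\alpha}x+X_1$ under $\PP_0$, and $X_1\neq0$. This gives the first limit. By \eqref{close}, it follows that $L_{N(t)}/\log t\to1/\alpha$ in probability. Now divide by $L_{N(t)}/N(t)$, which tends to $m$ almost surely.
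\end{proof}

\begin{rem}\rm
For Brownian motion the exit is continuous, so $|Z|=1/2$ and Jensen's formula gives $m=0$. This is where the argument separates the stable case from Spitzer's.\hfill$\diamond$
\end{rem}

\section{The winding process}\label{s3}

We recall the usual rule for random changes of time; cf.\ \cite[Section 14]{Bil}. Suppose that $Y^r\Rightarrow Y$ with $Y$ continuous. Suppose also that the processes $\Lambda^r$ are non-negative, non-decreasing and right-continuous, and that $\Lambda^r(t)\to\lambda t$ in probability for each $t\geq0$, where $\lambda$ is a constant. Then
\begin{equation}\label{change}
(Y^r(\Lambda^r(t)),\,t\geq0)\Rightarrow(Y(\lambda t),\,t\geq0).
\end{equation}
Indeed, by monotonicity $\Lambda^r$ converges locally uniformly in probability, and then $Y^r(\Lambda^r(t))-Y^r(\lambda t)$ is controlled by the modulus of continuity of $Y^r$. No independence is required.

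\begin{proof}[Proofs of Theorems \ref{infty} and \ref{main}]
Put $c=\sigma^2/(\alpha m)\in(0,\infty)$. By Lemma \ref{step} and Donsker's theorem, $(r^{-1/2}W_{\lfloor rt\rfloor},\,t\geq0)\Rightarrow\sigma B$. By Lemma \ref{clock}, $N(\e^{rt})/r\to t/(\alpha m)$ in probability. Applying \eqref{change} and then \eqref{close}, we find that under every $\PP_x$, $x\in\CC$,
\begin{equation}\label{key}
\Theta^r:=(r^{-1/2}\theta_{(1,\exp(rt)]},\,t\geq0)\Rightarrow\sqrt c\,B.
\end{equation}
When $x\neq0$, adding $r^{-1/2}\theta_1$ gives Theorem \ref{infty}.

Now let $x=0$ and fix $b>0$. By \eqref{scale}, multiplying time by $\e^{rb}$ preserves the law of the windings, so
\[
(r^{-1/2}\theta_{(\exp(-rt),1]},\ 0\leq t\leq b)\overset{(law)}{=}(\Theta^r(b)-\Theta^r(b-t),\ 0\leq t\leq b).
\]
The limit in \eqref{key} is continuous, so by Skorokhod's representation we may take the convergence to be uniform on $[0,b]$. The right-hand side, and likewise its right-continuous version, then converges uniformly to $(\sqrt c(B_b-B_{b-t}),\,0\leq t\leq b)$, which has the law of $\sqrt c\,B$ on $[0,b]$. As $b$ is arbitrary, Theorem \ref{main} follows.
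\end{proof}

For the conditioned process we need one further tool, the theorem of Bogdan and \.Zak \cite{BZ}.

\begin{theo}[Riesz--Bogdan--\.Zak transform]\label{RBZ}
Under $\PP_x$, $x\neq0$, let $A_u=\int_0^u|X_v|^{-2\alpha}\dd v$. The process defined by $X^\circ_{A_u}=X_u/|X_u|^2$, $u\geq0$, with lifetime $\tau^\circ=A_\infty$, is the $|\cdot|^{\alpha-2}$-transform of $X$ issued from $x/|x|^2$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{into}]
By bounded convergence it suffices to treat a fixed starting point. Construct $X^\circ$ as in Theorem \ref{RBZ}. Inversion preserves arguments, so $\theta^\circ_{A_u}=\theta_u$. Put $R(u)=\int_u^\infty|X_v|^{-2\alpha}\dd v$.

First, $R(0)<\infty$. Indeed, the interval $[T_n,T_{n+1})$ contributes at most $4^\alpha|X_{T_n}|^{-\alpha}\zeta_n$, where the variables $\zeta_n=(T_{n+1}-T_n)|X_{T_n}|^{-\alpha}$ are independent copies of $T$. Almost surely $\zeta_n=o(n)$, by Lemma \ref{step}, whereas $|X_{T_n}|$ grows exponentially. Thus $R(u)=\tau^\circ-A_u$ decreases continuously and strictly to $0$.

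By the Markov property and \eqref{scale}, the law of $|X_u|^\alpha R(u)$ is that of $R(0)$ under $\PP_1$, whatever the value of $u$. Lemma \ref{clock} therefore gives $\log R(u)/\log u\to-1$ in probability as $u\to\infty$. Since $R$ is decreasing, it follows that, for each $t\geq0$,
\[
\Lambda^r(t):=\inf\{v\geq0:R(\e^{rv})\leq\e^{-rt}\}\to t\quad\text{in probability.}
\]
If $\e^{-rt}\leq R(1)$, then $\tau^\circ-\e^{-rt}=A_{\exp(r\Lambda^r(t))}$. Otherwise $\tau^\circ-\e^{-rt}<A_1$ and $\Lambda^r(t)=0$. In both cases
\[
\big|r^{-1/2}\theta^\circ_{\tau^\circ-\exp(-rt)}-\Theta^r(\Lambda^r(t))\big|\leq r^{-1/2}\sup_{u\leq1}|\theta_u|,
\]
and the result follows from \eqref{key} and \eqref{change}.
\end{proof}

\section{Upcrossings of one-dimensional stable processes}\label{s4}

From now on $X$ is the real process of Theorem \ref{up}, so that $\alpha\rho,\alpha\hat\rho\in(0,1)$. Recall from \cite{B} that $X$ is quasi-left-continuous, that $0$ is regular for both open half-lines, and that points are polar when $\alpha\leq1$. Let $S$ be the first time at which $X$ has the strict sign opposite to that of $X_0$. We quote two classical facts.

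The first is the overshoot law \cite{Rog}: under $\PP_{-1}$, the variable $|X_S|$ has density
\[
\frac{\sin(\pi\alpha\rho)}{\pi}\,\frac{y^{-\alpha\rho}}{1+y},\qquad y>0.
\]
The beta integral gives $\EE_{-1}[|X_S|^s]=\sin(\pi\alpha\rho)/\sin(\pi(\alpha\rho-s))$ for $s$ near $0$, and hence $\EE_{-1}[\log|X_S|]=\pi\cot(\pi\alpha\rho)$.

The second is that $M=\sup_{t\leq1}X_t$ satisfies $\PP_0(M\leq y)=O(y^{\alpha\rho})$ as $y\downarrow0$ and $\PP_0(M>y)=O(y^{-\alpha})$ as $y\to\infty$; see \cite[Propositions VIII.2 and VIII.4]{B}. By scaling, $S$ under $\PP_{-1}$ has the law of $M^{-\alpha}$ under $\PP_0$, so $\log S$ is integrable.

The same statements hold under $\PP_1$ with $\hat\rho$ in place of $\rho$. Put
\[
\gamma=\frac{\alpha\pi}{2}\big(\cot(\pi\alpha\rho)+\cot(\pi\alpha\hat\rho)\big)
=\frac{\alpha\pi\sin(\pi\alpha)}{2\sin(\pi\alpha\rho)\sin(\pi\alpha\hat\rho)}.
\]
Then $\gamma$ has the sign of $1-\alpha$, and $\kappa=1/(2|\gamma|)$.

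\begin{lem}\label{cross}
Suppose that $X_0\neq0$. Let $S_0=0$ and $S_{n+1}=\inf\{t>S_n:X_tX_{S_n}<0\}$. Then, almost surely,
\[
n^{-1}\log(S_{n+1}-S_n)\to\gamma\qquad\text{and}\qquad S_n\uparrow\tau^{\{0\}}.
\]
\end{lem}

\begin{proof}
By the strong Markov property and scaling, the pairs
\[
\big(|X_{S_{n+1}}/X_{S_n}|,\ (S_{n+1}-S_n)|X_{S_n}|^{-\alpha}\big),\qquad n\geq0,
\]
are independent, and have alternately the laws of $(|X_S|,S)$ under $\PP_1$ and $\PP_{-1}$. The strong law applied to the logarithms of the first coordinates gives $n^{-1}\log|X_{S_n}|\to\gamma/\alpha$. The logarithms of the second coordinates are integrable, hence $o(n)$. This proves the first limit.

If $\tau^{\{0\}}$ fell in $[S_n,S_{n+1})$, regularity of $0$ would force $S_{n+1}=\tau^{\{0\}}$, a contradiction. Thus $S_\infty:=\lim_nS_n\leq\tau^{\{0\}}$. On $\{S_\infty<\infty\}$, the sequence $X_{S_n}$ converges to $X_{S_\infty}$ by quasi-left-continuity. Its signs alternate, so the limit is $0$ and $S_\infty=\tau^{\{0\}}$.
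\end{proof}

\begin{proof}[Proof of Theorem \ref{up}]
Let $X_0\neq0$ and put $C(t)=\max\{n:S_n\leq t\}$ for $t<\tau^{\{0\}}$. By the compensation formula, no jump starts from $0$, since $X$ spends zero Lebesgue time there. The upcrossings before $\tau^{\{0\}}$ therefore occur exactly at every second $S_n$, and
\[
|U_t-C(t)/2|\leq1.
\]

(i) Here $\gamma\geq0$ and $\tau^{\{0\}}=\infty$. Summing the increments in Lemma \ref{cross} gives $n^{-1}\log S_n\to\gamma$. Since $S_{C(t)}\leq t<S_{C(t)+1}$, we get $(\log t)/C(t)\to\gamma$. Hence $U_t/\log t\to1/(2\gamma)=\kappa$, the case $\gamma=0$ included.

(iii) Here $\gamma<0$. Summing the tails in Lemma \ref{cross} gives $\tau^{\{0\}}<\infty$ and $n^{-1}\log(\tau^{\{0\}}-S_n)\to\gamma$. With $n=C(\tau^{\{0\}}-t)$ we have $\tau^{\{0\}}-S_{n+1}<t\leq\tau^{\{0\}}-S_n$. Therefore $\log(1/t)/C(\tau^{\{0\}}-t)\to|\gamma|$ as $t\downarrow0$, which is the claim.

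(ii) Under $\PP_0$, the non-negative sequence $V_k=U_{(\exp k,\,\exp(k+1)]}$, $k\in\mathbb{Z}$, is stationary by scaling. A shift and its inverse have the same invariant $\sigma$-field $\mathcal I$. By Birkhoff's theorem for non-negative variables, the averages
\[
\frac1n\sum_{k=0}^{n-1}V_k=\frac{U_{(1,\,\exp n]}}n
\qquad\text{and}\qquad
\frac1n\sum_{k=-n}^{-1}V_k=\frac{U_{(\exp(-n),\,1]}}n
\]
thus converge almost surely to the same limit $\EE_0[V_0\mid\mathcal I]\in[0,\infty]$. The first converges to $\kappa$, by (i) and the Markov property at time $1$. So does the second, and the monotonicity of $t\mapsto U_{[t,1]}$ completes the proof.
\end{proof}

\end{document}
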